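# THE SHARP HAUSDORFF–YOUNG INEQUALITY FOR THE DUNKL TRANSFORM WITH SMALL MULTIPLICITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the exact norm of the Dunkl transform from $L^p$ to $L^{p'}$, for each $1<p<2$ and each finite reflection group, when the multiplicities are sufficiently small (and, in type $B$, of comparable size). The norm is the Babenko–Beckner constant raised to the homogeneous dimension. For irreducible groups the radial Gaussians are the only extremals. The functions are complex valued and no symmetry is imposed on them. The proof rests on an approximation of the Dunkl kernel that is uniform on all of $\mathbb R^d\times\mathbb R^d$.

## 1. Introduction

The Dunkl transform $\mathcal F_k$ is a deformation of the Fourier transform $\mathcal F$ on $\mathbb R^d$, attached to a root system $R$ and a multiplicity function $k\ge0$ (Dunkl [8], de Jeu [12]). It is unitary for a weight $\omega$ whose homogeneous dimension is $N=d+2\sum_{\alpha\in R_+}k(\alpha)$. Let $1<p<2$, $q=p/(p-1)$ and $B=(p^{1/p}q^{-1/q})^{1/2}$. Interpolation bounds the norm of $\mathcal F_k:L^p(\omega)\to L^q(\omega)$ by $1$, while the Gaussian suggests

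$$\|\mathcal F_kf\|_{L^q(\omega)}\le B^N\|f\|_{L^p(\omega)}.\tag{1.1}$$

For $k=0$ this is the theorem of Babenko [2] and Beckner [3]. Lieb [15] found the extremals and Christ [7] proved their stability.

Johansen [13, §10] lists the sharp inequality for $k\neq0$ as an open problem. He expects the groups $\mathbb Z_2^d$ to be accessible and considers the general problem out of reach. Inequalities of Babenko's type have been stated for the Bessel and Weinstein transforms [9], [11], and for the Dunkl transform when $q$ is an even integer [5]. Sharp constants were recently found on quantum Euclidean spaces and on many Lie groups [16], [20]. The arguments in [15] and [16] use translations or rotations that act isometrically, and these are lost when $k\ne0$.

We prove (1.1) for every reflection group and every $p$ when $k$ is small. In type $B$ we also assume that the ratio of the two multiplicities is bounded above and below. This falls short of the whole problem: the smallness threshold depends on $p$ and is not effective, and we do not decide (1.1) for larger $k$.

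The result is not a matter of continuity in $k$. The weight is never uniformly close to $1$, and the extremals at $k=0$ form a noncompact family. Moreover, the effect of $k$ on this family vanishes to fourth order at the radial Gaussians.

Section 2 contains the kernel estimates. In section 3 they are used to approximate $\mathcal F_k$ in norm by an average of isometric copies of $\mathcal F$. Section 4 measures the loss on each nonradial Gaussian. The main result, Theorem 5.3, is proved in section 5. The last step follows the pattern of Bianchi and Egnell [4] and of perturbation from a critical manifold [1], with a truncation for $p<2$ like that of [7].

## 2. The Dunkl kernel

**2.1 Notation.** Fix $p\in(1,2)$ and put

$$\rho=\sqrt{p-1},\qquad \vartheta=1-2/q,\qquad \kappa=\sqrt{pq}=p/\rho .$$

Until 5.4, $R$ is an irreducible root system spanning $\mathbb R^d$, not necessarily crystallographic, with $|\alpha|^2=2$ for all roots. The reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate the group $W$. The function $k:R\to[0,\infty)$ is $W$-invariant, and $\varepsilon=\max k>0$ is always assumed small.

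Fix $M\geq 1$. If $R$ has type $B_d$, $d\ge2$, we assume that $\min k\ge\varepsilon/M$. In every case there is then an irreducible root system $R'\subset R$, spanning $\mathbb R^d$, such that

$$k\ge\varepsilon/M\quad\text{on }R'.\tag{2.1.1}$$

In type $B$, or if $W$ is transitive on $R$, take $R'=R$. The remaining types are $F_4$ and $I_2(2n)$ with $n\ge3$. Their orbits have type $D_4$ and $I_2(n)$, and we take an orbit on which $k=\varepsilon$. Constants $c,C>0$ may depend on $R$, $p$ and $M$.

Let $dm=(2\pi)^{-d/2}dx$. Unless a weight is shown, norms refer to $dm$, and $(\varphi,\psi)=\int\varphi\psi\,dm$. Put

$$\omega(x)=c_k\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)},\qquad \int e^{-|x|^2/2}\omega\,dm=1,$$

so that $c_k=1+O(\varepsilon)$. Unmarked sums and products over roots run over $R_+$. The Dunkl kernel $E_k(\cdot,y)$ is the joint eigenfunction, with eigenvalues $y_j$ and value $1$ at the origin, of the Dunkl operators

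$$f\longmapsto\partial_jf(x)+\sum_\alpha k(\alpha)\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}.$$

The transform is $\mathcal F_kf(\xi)=\int E_k(x,-i\xi)f(x)\omega(x)\,dm(x)$. A *Gaussian* is a function $c\,e^{-Q(x)+\langle y,x\rangle}$, where $c\in\mathbb C\setminus\{0\}$, $y\in\mathbb C^d$, and $Q$ is a real positive definite quadratic form.

**2.2 Known results.** We use the following.

i) [8], [12], [18]. $E_k(x,y)=E_k(y,x)$, $E_k(tx,y)=E_k(x,ty)$, and $|E_k(x,-i\xi)|\le1$ for real $x,\xi$. The operator $\mathcal F_k$ is unitary on $L^2(\omega)$.

ii) [8]. Let $\Delta_k$ be the sum of the squares of the Dunkl operators. If $h$ is a homogeneous polynomial of degree $n$ with $\Delta_kh=0$, then $\mathcal F_k(he^{-|x|^2/2})=(-i)^nhe^{-|\xi|^2/2}$. In particular the functions $e^{-t|x|^2}$, $t>0$, give equality in (1.1).

iii) [3]. $\|\mathcal F\|_{p\to q}=B^d$. The $L^p\to L^q$ norm of a tensor product is at most the product of the norms.

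iv) [7]. If $\|\varphi_j\|_p=1$ and $\|\mathcal F\varphi_j\|_q\to B^d$, then the $L^p$ distance from $\varphi_j$ to the set of Gaussians tends to $0$.

**2.3 Lemma.** *Put $\theta_\alpha(x,\xi)=\langle\alpha,x\rangle\langle\alpha,\xi\rangle$ and*

$$v(x,\xi)=e^{i\langle x,\xi\rangle}E_k(x,-i\xi),\quad K(\theta)=\int_0^1\frac{e^{it\theta}-1}{t}\,dt,\quad \Theta=\prod_\alpha\max(1,|\theta_\alpha|)^{-k(\alpha)} .$$

*Then for all $x,\xi\in\mathbb R^d$,*

$$|v-1|\le C\varepsilon\log(2+|x||\xi|),\tag{2.3.1}$$

$$\Big|v-1-\sum_\alpha k(\alpha)K(\theta_\alpha)\Big|\le C\varepsilon^2\log^2(2+|x||\xi|),\tag{2.3.2}$$

$$|v-\Theta|\le C\varepsilon .\tag{2.3.3}$$

The system along rays used below occurs in [12] and [19]. Products like $\Theta$ appear for real arguments in [10], and uniform upper bounds for the kernel are proved in [14] and [6].

*Proof.* For $g\in W$ let $v_g(t)=v(tgx,\xi)$ and $s_{\alpha,g}=t\,\theta_\alpha(gx,\xi)$. Multiply the $j$-th eigenvalue equation by $x_j$ and sum over $j$. This shows that $\mathbf v=(v_g)$ satisfies

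$$t\mathbf v'=\mathcal A\mathbf v,\qquad(\mathcal Ay)_g=\sum_\alpha k(\alpha)\big(e^{is_{\alpha,g}}y_{\sigma_\alpha g}-y_g\big).$$

Each summand is a nonnegative multiple of a unitary operator minus the identity, so $\operatorname{Re}\langle\mathcal Ay,y\rangle\le0$ in $\ell^2(W)$. Hence every $C^1$ curve $y$ with $y(0)=(1,\dots,1)$ satisfies

$$|\mathbf v(1)-y(1)|\le\int_0^1|\mathcal Ay-ty'|\,\frac{dt}t.\tag{2.3.4}$$

For $y_g=1$ we have $|\mathcal Ay|\le C\varepsilon\min(1,t|x||\xi|)$, which gives (2.3.1). For $y_g=1+\sum k(\alpha)K(s_{\alpha,g})$ we have $\mathcal Ay-ty'=\mathcal A(y-1)$. Since $|K(\theta)|\le C\log(1+|\theta|)$, this gives (2.3.2).

For (2.3.3) put $n_g=\prod_\beta|1+is_{\beta,g}|^{-k(\beta)}\le1$. Fix $\alpha$ and $g$. For $\beta\in R$, let $a,a'$ be the inner products of $gx$ with $\beta$ and $\sigma_\alpha\beta$, and let $b,b'$ be those of $\xi$. Then

$$(1+itab)(1+ita'b')-(1+ita'b)(1+itab')=i\langle\alpha,\beta\rangle^2s_{\alpha,g}.$$

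Both products on the left have modulus at least $1$. Raising their moduli to the power $-k(\beta)/4$ and multiplying over $\beta\in R$ gives $n_g$ and $n_{\sigma_\alpha g}$ respectively. Therefore

$$|n_{\sigma_\alpha g}-n_g|\le C|s_{\alpha,g}|.\tag{2.3.5}$$

Now take

$$y_g=n_g+\sum_\alpha k(\alpha)\chi(s_{\alpha,g})\,n_{\sigma_\alpha g},\qquad\chi(s)=\frac{-ise^{is}}{1+s^2}.$$

We have $tn_g'=-n_g\sum k(\alpha)s_{\alpha,g}^2/(1+s_{\alpha,g}^2)$. Both $\chi(s)$ and $s\chi'(s)-s^2e^{is}/(1+s^2)$ are bounded by $|s|/(1+s^2)$. Thus

$$(\mathcal Ay-ty')_g=\sum_\alpha k(\alpha)\frac{e^{is_{\alpha,g}}n_{\sigma_\alpha g}-n_g}{1+s_{\alpha,g}^2}+O\Big(\varepsilon\sum_{\alpha}\sum_{h\in W}\frac{|s_{\alpha,h}|}{1+s_{\alpha,h}^2}\Big).$$

By (2.3.5) the first sum can be absorbed in the error term. Each fraction in the error term has integral at most $\pi/2$ against $dt/t$. Finally $y_e(1)=\Theta+O(\varepsilon)$, where $e$ is the identity of $W$. So (2.3.4) gives (2.3.3). ∎

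## 3. Comparison with the Fourier transform

**3.1 Definition.** i) Let $T_k:L^p\to L^q$ be the operator with the symmetric kernel

$$\omega(x)^{1/q}E_k(x,-i\xi)\,\omega(\xi)^{1/q}.$$

Thus $T_k(\omega^{1/p}f)=\omega^{1/q}\mathcal F_kf$, and (1.1) says that $\|T_k\|\le B^N$.

ii) Let $\tau_\alpha$, $\alpha\in R_+$, be independent Cauchy variables with $\mathbb Ee^{is\tau_\alpha}=e^{-\vartheta|s|}$. Let $U_\tau$ be multiplication by $\prod_\alpha|\langle\alpha,\cdot\rangle|^{ik(\alpha)\tau_\alpha}$, and put

$$S_k=\mathbb E\,[U_\tau\mathcal FU_\tau].$$

**3.2 Theorem.** $\|T_k-S_k\|_{p\to q}\to0$ *as* $\varepsilon\to0$.

*Proof.* Suppose that $h$ is the Fourier transform of a finite measure. Multiplying a kernel by $h(k(\alpha)\log|\theta_\alpha|)$ increases its norm between Lebesgue spaces by a factor at most the total variation of that measure. The reason is that an imaginary power of $|\theta_\alpha|$ is a unimodular function of $x$ times a unimodular function of $\xi$.

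This applies to $e^{-\vartheta|s|}$. For $1<r<2$ it also applies to $h_r(s)=\exp(2s/r'-\max(s,0))$, since $h_r$ is continuous and is a decaying exponential on each half-line.

Let $\mathcal G_k$ have kernel $e^{-i\langle x,\xi\rangle}\Theta$ with respect to $\omega\,dm$. As a map $L^r(\omega)\to L^{r'}(\omega)$ it is isometrically equivalent to the unweighted operator with kernel

$$c_k^{2/r'}e^{-i\langle x,\xi\rangle}\prod_\alpha h_r\big(k(\alpha)\log|\theta_\alpha|\big).\tag{3.2.1}$$

Fix $r\in(p,2)$. It follows that $\mathcal F_k-\mathcal G_k$ has norm $O(1)$ at the exponent $r$. By (2.3.3) its norm from $L^1(\omega)$ to $L^\infty$ is $O(\varepsilon)$. By the Riesz–Thorin theorem its norm at the exponent $p$ tends to $0$.

The kernel of $S_k$ is obtained from (3.2.1), with $r=p$, by dropping $c_k^{2/q}$ and replacing each $h_p(s)$ by $e^{-\vartheta|s|}$. Make the replacements one at a time. By the first paragraph it suffices to bound the operator with kernel $e^{-i\langle x,\xi\rangle}\Delta(\theta_\alpha)$, where $\Delta$ is the difference of the two factors. We have $\Delta(\theta)=0$ for $|\theta|\ge1$, and $|\Delta(\theta)|\le\varepsilon\log(1/|\theta|)$ otherwise.

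Choose coordinates in which $\theta_\alpha=2x_1\xi_1$. The operator is then the tensor product of a Fourier transform in $d-1$ variables with an operator on the line. By Young's inequality on the multiplicative group, the norm of the latter is at most a constant times the norm of $|\theta|^{1/q}\Delta(\theta)$ in $L^{q/2}(d\theta/|\theta|)$. This is $O(\varepsilon)$. ∎

## 4. Gaussian trial functions

**4.1 Definition.** i) Let $G$ be the positive multiple of $e^{-|x|^2/(2\rho)}$ with $\|G\|_p=1$. Then $\mathcal FG=B^dG^{p-1}$. The measure $d\nu=G^pdm$ is the centered normal law with covariance $\kappa^{-1}I$. Both marginals of the complex measure

$$d\Pi=B^{-d}e^{-i\langle x,\xi\rangle}G(x)G(\xi)\,dm(x)\,dm(\xi)$$

are equal to $\nu$.

ii) Let $z=(a,b,D)$, where $a,b\in\mathbb R^d$ and $D$ is a real symmetric matrix of trace zero. Put $A=e^D$ and

$$P_z\varphi(x)=e^{i\langle b,x-a\rangle}\varphi(A^{-1}(x-a)),\qquad Q_z\psi(\xi)=e^{i\langle a,\xi\rangle}\psi(A(\xi-b)).$$

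These maps are isometries of $L^p$, and $(\mathcal FP_z\varphi,Q_z\psi)=(\mathcal F\varphi,\psi)$. Every Gaussian is a multiple of a dilate of some $P_zG$.

iii) Define $T_{k,z}$ by $(T_{k,z}\varphi,\psi)=(T_kP_z\varphi,Q_z\psi)$. With $\omega_1(x)=\omega(a+Ax)$ and $\omega_2(\xi)=\omega(b+A^{-1}\xi)$, its kernel is

$$e^{-i\langle x,\xi\rangle}\,v(a+Ax,\,b+A^{-1}\xi)\,\omega_1(x)^{1/q}\omega_2(\xi)^{1/q}.\tag{4.1.1}$$

The *trial functions* $f$ and $g$ are $\omega_1^{1/p}G$ and $\omega_2^{1/p}G$, normalized in $L^p$. Put

$$\lambda=\lambda(k,z)=(T_{k,z}f,g).$$

By 2.2 ii), $\lambda(k,0)=B^N$.

iv) Put $L=L(z)=\log(2+|a|+|b|)+\|D\|$. Put $\Omega(z)=|z|^4$ if $|z|\le1$, and $\Omega(z)=L(z)$ if $|z|>1$.

v) Let $X_\alpha(x)=\langle\alpha,a+Ax\rangle$ and $Y_\alpha(\xi)=\langle\alpha,b+A^{-1}\xi\rangle$, and let $a_\alpha,b_\alpha$ be their norms in $L^2(\nu)$. Choose orthonormal coordinates whose first axis points along $A\alpha$, and write $\xi=(\xi_1,\xi')$. Since $\langle A\alpha,A^{-1}\alpha\rangle=2$,

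$$X_\alpha=|A\alpha|(u_\alpha+x_1),\qquad Y_\alpha=\frac2{|A\alpha|}\big(y_\alpha+\langle n_\alpha,\xi'\rangle+\xi_1\big),\tag{4.1.2}$$

where

$$u_\alpha=\frac{\langle\alpha,a\rangle}{|A\alpha|},\qquad y_\alpha=\tfrac12|A\alpha|\langle\alpha,b\rangle,\qquad|n_\alpha|^2=\tfrac14|A\alpha|^2|A^{-1}\alpha|^2-1 .$$

Put $\Xi_\alpha=u_\alpha^2+y_\alpha^2+|n_\alpha|^2$ and $\Xi=\max_{\alpha\in R'}\Xi_\alpha$.

**4.2 Properties of $L$, $\Xi$ and the weights.** *We have*

$$L\le C\log(2+\Xi),\qquad 1+\Xi_\alpha\le Ca_\alpha^2b_\alpha^2,\qquad\log(1+\Xi^2)\ge c\,\Omega .\tag{4.2.1}$$

*The function $\ell=\sum_\alpha\big|\log(|X_\alpha|/a_\alpha)\big|$ satisfies*

$$|\log\omega_1|\le C\varepsilon(L+\ell),\qquad\int e^{c\ell(x)}(1+|x|)^{-d-1}dx\le C,\tag{4.2.2}$$

*and the same holds for $\omega_2$ and $Y_\alpha$.*

*Proof.* If $\alpha,\beta\in R'$, then

$$|\langle\alpha,\beta\rangle|\le|A\alpha||A^{-1}\beta|\le2(1+\Xi)^{1/2}|A\alpha|/|A\beta| .$$

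Any two roots of $R'$ are joined by a chain of successively nonorthogonal roots. So all the ratios $|A\beta|/|A\alpha|$ are at most $(2+\Xi)^C$. Since $R'$ spans, $\|A\|\|A^{-1}\|\le(2+\Xi)^C$. Since $\det A=1$, the same bound holds for each factor. The formulas for $u_\alpha$ and $y_\alpha$ then bound $|a|$ and $|b|$ in the same way. This proves the first inequality in (4.2.1). The second follows from (4.1.2).

The spectral theorem and $\cosh2t\ge1+2t^2$ give $|n_\alpha|^2\ge2|D\alpha|^2-\langle D\alpha,\alpha\rangle^2$. The right side vanishes only when $\alpha$ is an eigenvector of $D$. If this holds for all $\alpha\in R'$, then $D$ is scalar, and hence zero. So $\Xi>0$ for $z\ne0$, and $\Xi\ge c|z|^2$ for $|z|\le1$. By the first inequality $\Xi\to\infty$ as $z\to\infty$, so $\Xi\ge c$ for $|z|\ge1$. The third inequality follows.

For (4.2.2), note that $|\log a_\alpha|\le CL$. The functions $X_\alpha/a_\alpha$ lie in a compact set of nonzero affine functions. Their small positive and negative powers therefore have bounded integrals against $(1+|x|)^{-d-1}$. ∎

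When $\varepsilon L\le1$, (4.2.2) allows us to write $\omega_i=1+O(\varepsilon L)$ and $\omega_i=1+\log\omega_i+O(\varepsilon^2L^2)$ inside integrals against rapidly decreasing functions. We do so without comment.

**4.3 Lemma.** *Suppose that $\varepsilon L\le1$. Put $r=T_{k,z}f-\lambda g^{p-1}$ and $r'=T_{k,z}^{\,t}g-\lambda f^{p-1}$, where $t$ denotes the transpose. Then*

$$\|r\|_q^2+\|r'\|_q^2\le C(\varepsilon L)^{2/p-1}\,\varepsilon\Omega .\tag{4.3.1}$$

*Proof.* Let $\varphi$ range over a bounded subset of the Schwartz space. Define $h$ by

$$T_{k,z}(\omega_1^{1/p}\varphi)=\omega_2^{1/q}(\mathcal F\varphi+h).$$

We first show that

$$\|h\|_{L^q(\omega_2)}\le C(\varepsilon L)^{1/p}.\tag{4.3.2}$$

Put $\Theta_0(\xi)=\prod_\alpha\max(1,a_\alpha|Y_\alpha(\xi)|)^{-k(\alpha)}$. By (2.3.3), the factor $v$ in (4.1.1) differs from $\Theta_0(\xi)$ by at most $C\varepsilon(1+\ell(x))$. Hence $h=(\Theta_0-1)\mathcal F\varphi+O(\varepsilon L)$, uniformly in $\xi$. Also $0\le1-\Theta_0\le C\varepsilon(L+\log(1+|\xi|))$. So $\|h\|_\infty\le C\varepsilon L$.

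By Plancherel's theorem for $\mathcal F_k$ and for $\mathcal F$,

$$\|h\|^2_{L^2(\omega_2)}=\|\varphi\|^2_{L^2(\omega_1)}-\|\mathcal F\varphi\|^2_{L^2(\omega_2)}-2\operatorname{Re}\int h\,\overline{\mathcal F\varphi}\,\omega_2\,dm=O(\varepsilon L).$$

Thus $\|h\|^q_{L^q(\omega_2)}\le C(\varepsilon L)^{q-1}$, which is (4.3.2).

Since $(r,g)=0$, the norm of $r$ is at most twice the distance from $T_{k,z}f$ to $\mathbb Cg^{p-1}$. For $|z|>1$ the required bound on $r$ therefore follows from (4.3.2) with $\varphi=G$.

Let $|z|\le1$. We have

$$\Delta_k\langle Dx,x\rangle=2\operatorname{tr}D+2\sum_\alpha k(\alpha)\langle D\alpha,\alpha\rangle=0,$$

because the symmetric matrix $\sum k(\alpha)\alpha\alpha^t$ commutes with $W$ and so is scalar. By 2.2 ii) and scaling,

$$\mathcal F_k\varphi=\rho^{(N-d)/2}\mathcal F\varphi\qquad\text{for }\varphi=G,\ x_jG,\ \langle Dx,x\rangle G.\tag{4.3.3}$$

The first order Taylor polynomial of $P_zG$ in $z$ is a combination of these functions. The remainder, divided by $|z|^2$, is bounded in the Schwartz space. Apply (4.3.2) for $T_{k,0}$ to this quotient. We obtain

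$$\|\mathcal F_kP_zG-\rho^{(N-d)/2}\mathcal FP_zG\|_{L^q(\omega)}\le C\varepsilon^{1/p}|z|^2 .$$

After the changes of variables and weights in 4.1, the two terms are multiples of $T_{k,z}f$ and $g^{p-1}$, the first with a factor comparable to $1$. So $\|r\|_q\le C\varepsilon^{1/p}|z|^2$, as required.

Replacing $z$ by $(b,a,-D)$ transposes $T_{k,z}$ and interchanges $f$ and $g$. This gives the bound on $r'$. ∎

**4.4 Lemma.** *Put $V_\alpha(z)=J_\alpha(z)-J_\alpha(0)$, where*

$$J_\alpha(z)=-\operatorname{Re}\int K(X_\alpha Y_\alpha)\,d\Pi-\frac2q\int\log|X_\alpha|\,d\nu-\frac2q\int\log|Y_\alpha|\,d\nu .$$

*Then $V_\alpha(z)\ge c\log(1+\Xi_\alpha^2)$.*

*Proof.* First work with $G$, $\nu$ and $\Pi$ in one dimension. Put $V(u,y)=J(u,y)-J(0,0)$, where

$$J(u,y)=-\operatorname{Re}\int K\big(2(u+x)(y+\xi)\big)\,d\Pi-\frac2q\int\log|u+x|\,d\nu-\frac2q\int\log|y+\xi|\,d\nu .$$

This function is symmetric in $u$ and $y$. With $s=u+x$,

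$$\partial_uK\big(2s(y+\xi)\big)=\frac{e^{2is(y+\xi)}-1}{s}.$$

Integration in $\xi$ turns the first integral in $\partial_uJ$ into

$$\int G(s-u)\big[e^{2isy}G(s+u)^{p-1}-G(s-u)^{p-1}\big]\frac{dm(s)}s .$$

Let $\gamma(s)=(\kappa/2\pi)^{1/2}e^{-\kappa s^2/2}$. Adding the derivative of the logarithmic term gives

$$\partial_uV=e^{-\kappa u^2/2}\ \mathrm{p.v.}\!\int\big[\vartheta e^{\kappa us}-\cos(2sy)\,e^{\vartheta\kappa us}\big]\gamma(s)\frac{ds}s .$$

Pairing $s$ with $-s$, we find

$$\partial_uV(u,y)=2e^{-\kappa u^2/2}\int_0^\infty\big[\vartheta\sinh(\kappa us)-\cos(2sy)\sinh(\vartheta\kappa us)\big]\gamma(s)\frac{ds}s.\tag{4.4.1}$$

Since $0<\vartheta<1$, we have $\sinh\vartheta t<\vartheta\sinh t$ for $t>0$. So (4.4.1) is odd in $u$, and for $u>0$ it is positive and smallest at $y=0$. With $V_0(u)=V(u,0)$ it follows that

$$V(u,y)\ge V_0(u)+V(0,y)=V_0(u)+V_0(y).$$

The cubic term of $\sinh$ gives $V_0'(u)\ge cu^3$ for $0<u\le1$. Restricting the integral to $u\le s\le u+1$ gives $V_0'(u)\ge c/u$ for $u\ge1$. Hence $V_0(u)\ge c\log(1+u^4)$.

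In $d$ dimensions $\Pi$ is a product measure in any orthonormal coordinates. So (4.1.2) gives

$$V_\alpha(z)=\int V\big(u_\alpha,\ y_\alpha+\langle n_\alpha,\xi'\rangle\big)\,d\nu(\xi').$$

With probability at least $1/7$, the second argument has modulus at least $|y_\alpha|+\kappa^{-1/2}|n_\alpha|$. The lemma follows. ∎

**4.5 Lemma.** *For each fixed $k$, $\ \log|\lambda(k,z)/B^N|=O(|z|^4)$ as $z\to0$.*

*Proof.* Let $\mathbb E$ denote the mean for the probability measure proportional to $G^p\omega\,dm$. Define a symmetric bilinear form and a real bilinear form by

$$\mathcal B(\varphi,\psi)=\frac{\int\mathcal F_k(G\varphi)\,G\psi\,\omega\,dm}{\int(\mathcal F_kG)\,G\,\omega\,dm},\qquad\mathcal Q(\varphi,\psi)=\mathbb E\big[(p-1)\operatorname{Re}\varphi\operatorname{Re}\psi+\operatorname{Im}\varphi\operatorname{Im}\psi\big].$$

Up to constant factors, $P_zG=G(1+\varphi)$ and $Q_zG=G(1+\psi)$ with $\mathbb E\varphi=\mathbb E\psi=0$. Since $\mathcal B(1,\cdot)=\mathbb E$,

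$$|\lambda/B^N|=|1+\mathcal B(\varphi,\psi)|\;\big(\mathbb E|1+\varphi|^p\;\mathbb E|1+\psi|^p\big)^{-1/p}.$$

Let $\varphi_n,\psi_n$ be the terms of degree $n$ in $z$. Writing $w=\langle Dx,x\rangle$, which has mean zero, we have

$$\varphi_1=\rho^{-1}(\langle a,x\rangle+w)+i\langle b,x\rangle,\qquad\psi_1=\rho^{-1}(\langle b,x\rangle-w)+i\langle a,x\rangle .$$

By (4.3.3),

$$\frac{\mathcal F_k(G\varphi_1)}{\mathcal F_kG}=(p-1)\operatorname{Re}\psi_1-i\operatorname{Im}\psi_1 .$$

Hence $\operatorname{Re}\mathcal B(\varphi_1,\cdot)=\mathcal Q(\psi_1,\cdot)$. In the same way $\operatorname{Re}\mathcal B(\cdot,\psi_1)=\mathcal Q(\varphi_1,\cdot)$. Modulo $O(|z|^4)$ we get

$$\log|1+\mathcal B(\varphi,\psi)|=\tfrac12\mathcal Q(\varphi_1,\varphi_1)+\tfrac12\mathcal Q(\psi_1,\psi_1)+\mathcal Q(\varphi_1,\varphi_2)+\mathcal Q(\psi_1,\psi_2),$$

$$\tfrac1p\log\mathbb E|1+\varphi|^p=\tfrac12\mathcal Q(\varphi_1,\varphi_1)+\mathcal Q(\varphi_1,\varphi_2)+\mathcal C(\varphi_1),$$

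and likewise for $\psi$. Here

$$\mathcal C(\varphi)=\frac{p-2}6\,\mathbb E\big[(p-1)(\operatorname{Re}\varphi)^3+3\operatorname{Re}\varphi\,(\operatorname{Im}\varphi)^2\big].$$

These expansions are valid because $|P_zG|^p$ and $|Q_zG|^p$ depend smoothly on $z$ in the Schwartz space. Since the measure is even,

$$\mathcal C(\varphi_1)=\frac{p-2}{6\rho}\,\mathbb E\big[w^3+3w\langle a,x\rangle^2+3w\langle b,x\rangle^2\big]=-\mathcal C(\psi_1).$$

So all terms of degree at most three cancel. ∎

**4.6 Theorem.** *If $\varepsilon L$ is sufficiently small, then $\log|\lambda(k,z)/B^N|\le-c\,\varepsilon\,\Omega(z)$.*

*Proof.* By (4.1.1),

$$\lambda=B^d\int v(a+Ax,b+A^{-1}\xi)\,\omega_1\omega_2\,d\Pi\ \Big(\int\omega_1\,d\nu\int\omega_2\,d\nu\Big)^{-1/p}.$$

Expand by (2.3.2) and (4.2.2), recall that $\Pi$ has marginals $\nu$, and subtract the value at $z=0$. The result is

$$\log|\lambda/B^N|=-\sum_\alpha k(\alpha)V_\alpha(z)+\mathcal E(k,z),\qquad|\mathcal E|\le C\varepsilon^2L^2 .\tag{4.6.1}$$

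By 4.4, (2.1.1) and (4.2.1), the sum is at least $c\varepsilon\Omega$. This settles the case $|z|>1$.

For $|z|\le1$, undo the changes of variables in the three integrals. The kernel and the weights are then independent of $z$. The dependence on $z$ lies in $P_zG$, $Q_zG$ and the $p$-th powers of their moduli, all of which are smooth in the Schwartz space. So the derivatives of $\mathcal E$ in $z$ of order at most four are $O(\varepsilon^2)$.

By 4.5, the cubic Taylor polynomials of $\mathcal E(k,\cdot)$ and $\sum k(\alpha)V_\alpha$ at $z=0$ coincide. The first is $O(\varepsilon^2)$ and the second is linear in $k$. Replacing $k$ by $tk$ and letting $t\to0$ shows that both vanish. Thus $|\mathcal E|\le C\varepsilon^2|z|^4$, and the theorem follows from (4.6.1). ∎

## 5. The sharp inequality

In this section $k=k_j$ is a sequence of multiplicities as in 2.1, with $\varepsilon\to0$. We pass to subsequences freely and usually omit the index $j$.

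**5.1 Lemma.** *Suppose that $\|\varphi_j\|_p=1$ and $\|T_k\varphi_j\|_q\ge B^N$. After an isometric dilation and multiplication by a unimodular constant, there are $z_j$ such that, along a subsequence,*

$$\|\varphi_j-P_{z_j}G\|_p\to0\qquad\text{and}\qquad\varepsilon L(z_j)\to0 .$$

*Proof.* Choose unit vectors $\psi_j\in L^p$ with $(T_k\varphi_j,\psi_j)\ge B^N$, and put

$$Z_j(\tau)=(\mathcal FU_\tau\varphi_j,U_\tau\psi_j).$$

Reciprocal dilations of $\varphi_j$ and $\psi_j$ change neither pairing. We have $|Z_j|\le B^d$ by 2.2 iii), and hence $\mathbb EZ_j\to B^d$ by 3.2. So $Z_j\to B^d$ in mean square, and we may assume that it does so for almost every $\tau$. Fix one such point $\tau^0$.

By 2.2 iv) we may assume that $U_{\tau^0}\varphi_j-P_{z_j}G\to0$ in $L^p$. The uniform convexity of $L^p$ then gives $U_{\tau^0}\psi_j-Q_{z_j}G\to0$. For fixed $\tau$, (4.2.2) shows that

$$U_\tau P_zG=\exp\Big(i\sum_\alpha k(\alpha)\tau_\alpha\log a_\alpha\Big)P_zG+O(\varepsilon)$$

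in $L^p$, uniformly in $z$. The same holds for $Q_zG$ with $b_\alpha$ in place of $a_\alpha$. Taking $\tau=-\tau^0$ gives the first assertion. We also get

$$Z_j(\tau)=B^de^{i\langle\tau-\tau^0,\,\zeta_j\rangle}+o(1),\qquad\zeta_j=\big(k(\alpha)\log(a_\alpha b_\alpha)\big)_{\alpha\in R_+}.$$

Thus $e^{i\langle\tau,\zeta_j\rangle}\to1$ for almost every $\tau$. Integration against the standard normal law gives $\zeta_j\to0$. Now (2.1.1) and (4.2.1) give $\varepsilon L\to0$. ∎

The next lemma is the second variation of Beckner's inequality, as in [7].

**5.2 Lemma.** *Put*

$$\mathcal Q(\chi)=\int\big[(p-1)(\operatorname{Re}\chi)^2+(\operatorname{Im}\chi)^2\big]d\nu,\qquad\mathcal Q'(h)=\int G^{2-p}\big[(q-1)(\operatorname{Re}h)^2+(\operatorname{Im}h)^2\big]dm .$$

*If $\chi\in L^2(\nu)$ has mean zero, then $\mathcal Q'(B^{-d}\mathcal F(G\chi))\le\mathcal Q(\chi)$. Equality holds only if $\chi$ is a polynomial of degree at most two whose quadratic part is real.*

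*Proof.* Let $\chi=\sum_{n\ge1}\chi_n$ be the Hermite expansion for $\nu$. Transforming $G$ times the generating function $e^{\langle y,x\rangle-|y|^2/(2\kappa)}$ gives

$$B^{-d}\mathcal F(G\chi_n)=(-i\rho)^nG^{p-1}\chi_n .$$

On the right side of the inequality, the coefficients of $\|\operatorname{Re}\chi_n\|^2$ and $\|\operatorname{Im}\chi_n\|^2$ are $\rho^2$ and $1$. On the left side they are $\rho^{2n}$ and $\rho^{2n-2}$ for odd $n$, and $\rho^{2n-2}$ and $\rho^{2n}$ for even $n$. Since $\rho<1$, the lemma follows. ∎

**5.3 Theorem (the sharp Hausdorff–Young inequality).** *Let $R$ be an irreducible root system spanning $\mathbb R^d$, and let $1<p<2$ and $M\ge1$. There is an $\varepsilon_0=\varepsilon_0(R,p,M)>0$ with the following property. Suppose that $k\ge0$ and $0<\max k\le\varepsilon_0$. If $R$ has type $B_d$ with $d\ge2$, suppose also that $\max k\le M\min k$. Then every complex valued $u\in L^p(\omega)$ satisfies*

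$$\|\mathcal F_ku\|_{L^q(\omega)}\le\Big(\frac{p^{1/p}}{q^{1/q}}\Big)^{N/2}\|u\|_{L^p(\omega)} .$$

*Equality holds if and only if $u(x)=ce^{-t|x|^2}$ with $c\in\mathbb C$ and $t>0$.*

*Proof.* These functions give equality by 2.2 ii). If the theorem is false, there are $k_j\to0$ and $\varphi_j$ as in 5.1, none of which has the form $c\,\omega^{1/p}e^{-t|x|^2}$. We show that $\varphi_j$ does have this form for large $j$.

*Step 1. Choice of the Gaussian.* The set $\mathcal N$ of Gaussians within distance $1/2$ of $G$ in $L^p$ is compact. Indeed, a bounded sequence of Gaussians whose parameters leave every compact set tends weakly to zero.

With $z_j$ from 5.1, choose $\Gamma_j\in\mathcal N$ to minimize $\|\varphi_j-\omega^{1/p}P_{z_j}\Gamma\|_p$. By (4.2.2), $\omega_1^{1/p}\Gamma\to\Gamma$ uniformly on $\mathcal N$. So the minimum tends to zero and $\Gamma_j\to G$. After a bounded dilation, $P_{z_j}\Gamma_j$ is a multiple of $P_zG$ for a new parameter $z$. We have $L(z)\le CL(z_j)$, so $\varepsilon L(z)\to0$.

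Let $f,g,\lambda,r,r'$ and $T=T_{k,z}$ belong to this $z$. Then $f,g\to G$ in $L^p$ and $\lambda\to B^d$. A constant multiple of $P_z^{-1}\varphi_j$ has the form $f+\delta_0$, where $\delta_0\to0$ realizes the correspondingly scaled minimum. Dividing by $1+(\delta_0,f^{p-1})$ gives a function $f+\delta$ with

$$(\delta,f^{p-1})=0,\qquad\|\delta\|_p\to0,\qquad\|T(f+\delta)\|_q\ge B^N\|f+\delta\|_p .\tag{5.3.1}$$

Let $\Gamma_j'$ be any sequence of Gaussians tending to $G$. Since $\|\delta_0-(\delta_0,f^{p-1})f\|_p\le2\|\delta_0\|_p$, minimality gives

$$\|f+\delta-\omega_1^{1/p}\Gamma_j'\|_p\ge\tfrac12\|\delta\|_p\qquad\text{for large }j.\tag{5.3.2}$$

We multiply $T$ by a unimodular constant tending to $1$, so that $\lambda>0$.

*Step 2. Expansion of the norms.* Define $s\ge0$ by

$$s^2=\frac1p\int\big(|f+\delta|^p-f^p-pf^{p-1}\operatorname{Re}\delta\big)\,dm .$$

Then $s\to0$ and $\|f+\delta\|_p^p=1+ps^2$. The integrand is at least $c|\delta|^2(f+|\delta|)^{p-2}$. By Hölder's inequality, for every measurable set $E$,

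$$\|\delta1_E\|_p\le Cs\,\|(f+|\delta|)1_E\|_p^{1-p/2}.\tag{5.3.3}$$

In particular $\|\delta\|_p\le Cs$.

Next, $T(f+\delta)=\lambda(g^{p-1}+h)$ with $h=(r+T\delta)/\lambda$. Since $q>2$, the second derivative of $\|\cdot\|_q^q$ is uniformly continuous on bounded sets. Since $g\to G$, it follows that

$$\log\|g^{p-1}+h\|_q\le\operatorname{Re}(h,g)+\tfrac12\mathcal Q'(h)+o(\|h\|_q^2).$$

We have $(r,g)=0$, and $(T\delta,g)=(\delta,r')$ by (5.3.1). Also $\|T\|\le1$ and $\mathcal Q'(h)\le C\|h\|_q^2$. With $\eta=\|r\|_q+\|r'\|_q$, (5.3.1) therefore gives

$$0\le\log(\lambda/B^N)+\tfrac12\mathcal Q'(T\delta/\lambda)-s^2+Cs\eta+C\eta^2+o(s^2).\tag{5.3.4}$$

*Step 3. A gap in the quadratic term.* We claim that along a subsequence, for some $c_0>0$,

$$\tfrac12\mathcal Q'(T\delta/\lambda)\le(1-c_0)s^2 .\tag{5.3.5}$$

We may assume that $s>0$ for all $j$. Both $f/G-1$ and $\delta/G$ tend to zero in $L^p(\nu)$. So there are sets $E_j$, with $\nu(E_j)\to1$, on which both tend to zero uniformly. Put $\chi_j=1_{E_j}\delta/(sG)$. Taylor's formula on $E_j$, and (5.3.3) on its complement, give

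$$\mathcal Q(\chi_j)\le2+o(1),\qquad\|\delta/s-G\chi_j\|_p\to0 .$$

We may assume that $\chi_j\to\chi$ weakly in $L^2(\nu)$. By (5.3.1), $\chi$ has mean zero.

Multiply the kernel (4.1.1) by $(G(x)G(\xi))^{1-p/2}$. By (2.3.1) and (4.2.2), the product converges in $L^2(dm\otimes dm)$ to the corresponding product for $\mathcal F$. Thus the operators $\chi\mapsto G^{1-p/2}T(G\chi)$, from $L^2(\nu)$ to $L^2(dm)$, converge in Hilbert–Schmidt norm. By compactness of the limit and by 5.2,

$$\lim s^{-2}\mathcal Q'(T\delta/\lambda)=\mathcal Q'\big(B^{-d}\mathcal F(G\chi)\big)\le\mathcal Q(\chi)\le2 .$$

Suppose that the limit equals $2$. Then $\chi_j\to\chi$ strongly, and $\chi$ is a nonzero polynomial as in 5.2. Hence $\delta=sG\chi+o(s)$ in $L^p$. But $fe^{s\chi}$ is $\omega_1^{1/p}$ times a Gaussian that tends to $G$, and $fe^{s\chi}=f+sG\chi+o(s)$ in $L^p$. This contradicts (5.3.2), and (5.3.5) is proved.

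*Step 4. Conclusion.* Insert (5.3.5) and Theorem 4.6 into (5.3.4). For large $j$ we get

$$0\le-c\,\varepsilon\,\Omega(z)-\tfrac12c_0s^2+C'\eta^2,$$

with $C'$ independent of $j$. By 4.3, $\eta^2\le C(\varepsilon L)^{2/p-1}\varepsilon\Omega(z)$, and the factor $(\varepsilon L)^{2/p-1}$ tends to zero because $p<2$. So $z=0$ and $\delta=0$ for large $j$. Then $\varphi_j$ is $\omega^{1/p}$ times a radial Gaussian, contrary to our assumption. ∎

**5.4 Corollary.** *Let $R$ be any root system in $\mathbb R^d$, and let $1<p<2$. The norm of $\mathcal F_k:L^p(\omega)\to L^q(\omega)$ equals $B^N$ in each of the following cases.*

*i) $R$ has no component of type $B_n$ with $n\ge2$, and $k\ge0$ is sufficiently small. This includes the symmetric groups and $\mathbb Z_2^d$.*

*ii) $k=tk_0$, where $k_0\ge0$ is any fixed multiplicity function and $t\ge0$ is sufficiently small.*

*Proof.* The transform $\mathcal F_k$ is the tensor product of an ordinary Fourier transform and the Dunkl transforms of the irreducible components of $\{\alpha:k(\alpha)>0\}$. Theorem 5.3 applies to each of these components. The upper bound follows from 2.2 iii) and the lower bound from 2.2 ii). ∎

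**5.5 Corollary.** *Let $H_n^\mu$ be the generalized Hermite polynomials, which are orthogonal for the probability measure $\nu_\mu$ proportional to $|x|^{2\mu}e^{-x^2}dx$. For $1<p<2$ and all sufficiently small $\mu\ge0$, every finite sequence of complex numbers $c_n$ satisfies*

$$\Big\|\sum_nc_n\big(i\sqrt{p-1}\big)^nH_n^\mu\Big\|_{L^q(\nu_\mu)}\le\Big\|\sum_nc_nH_n^\mu\Big\|_{L^p(\nu_\mu)} .$$

*Proof.* Take $d=1$ and $k=\mu$. By Rosenblum's formula [17, (3.3.5)], $\mathcal F_k$ maps $e^{-x^2/p}H_n^\mu(x)$ to

$$(-i\rho)^ne^{-p\xi^2/4}H_n^\mu(\kappa\xi/2),$$

times a constant that does not depend on $n$. Apply 5.4, and divide by the equality that holds for $e^{-x^2/p}$. The substitution $\xi\mapsto-\xi$ changes $-i$ to $i$. ∎
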